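\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\dG}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\hz}{\widehat{\zeta}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Strong diamagnetism for the ball: a short proof]
{A short proof of strong diamagnetism\\ for the ball in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and Persson expanded the ground state energy of the magnetic Neumann
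Laplacian in the unit ball of $\R^3$ up to an error $\bigo(B^{-1/6})$, where
$B$ is the strength of the constant field, and deduced that it increases for
large $B$. We give a short proof of both results. It uses one family of trial
states and the positivity of the ground state in its angular momentum sector,
and needs no Agmon estimates and no spectral gap. It also corrects the value
of the coefficient of the oscillating term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The operator and main results}
Let $\Omega=\{x\in\R^3\mid |x|<1\}$. For $B>0$ the vector potential
$\mathbf{A}=\frac B2(-x_2,x_1,0)$ generates the magnetic field $(0,0,B)$. We
study
\[
\Ham(B)=(-i\nabla+\mathbf{A})^2,
\]
the self-adjoint operator in $L^2(\Omega)$ defined by the form
$\int_\Omega|(-i\nabla+\mathbf{A})\Psi|^2\ed x$ on $W^{1,2}(\Omega)$. Since
$\mathbf A$ is tangent to the sphere, its domain consists of the functions in
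$W^{2,2}(\Omega)$ with vanishing normal derivative. The spectrum is discrete,
and we write $\lambda(B)$ for the lowest eigenvalue. Our purpose is to give a
simple proof of two theorems of Fournais and
Persson~\cite[Theorems~1.1 and~1.2]{FP}.

\begin{thm}\label{thm:main}
There are real constants $\lambda_0,\dots,\lambda_5$, $\hz_0,\dots,\hz_3$,
$\delta_*$ and $\mathcal{C}$ for which, setting
\[
\Delta_B=\min_{m\in\Z}\Bigl|m-\frac B2-\hz_0B^{1/2}-\hz_1B^{1/3}
-\hz_2B^{1/6}-\hz_3\Bigr|,
\]
one has
\begin{equation}\label{eq:main}
\lambda(B)=B\sum_{j=0}^5\lambda_jB^{-j/6}+\delta_*\Delta_B^2+\mathcal{C}
+\bigo(B^{-1/6}),\quad\text{as }B\to\infty.
\end{equation}
\end{thm}

\begin{remark}\label{rem:constants}
The proof gives a recursion for all the constants. In terms of the de~Gennes
constants $\Theta_0$, $\xi_0$, $\delta_0$ and the Montgomery eigenvalue
$\lambda_{\M}$, with minimum $\hat\nu_0=\lambda_{\M}(\hz)$ (see
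Appendix~\ref{sec:models}), we find
\begin{gather*}
\lambda_0=\Theta_0,\qquad\lambda_1=0,\qquad
\lambda_2=2^{-2/3}\hat\nu_0\delta_0^{1/3},\\
\hz_0=\xi_0,\qquad\hz_1=(2\delta_0)^{-1/3}\hz,\qquad
\delta_*=\tfrac12\delta_0\lambda_{\M}''(\hz).
\end{gather*}
The first five values are those of~\cite{FP}. In the arXiv version of that
paper the coefficient of $\Delta_B^2$ is identified with $\delta_0$, whereas
$0<\delta_*<\delta_0$. The difference is explained in
Remark~\ref{rem:coefficient}.
\end{remark}

Because $\delta_*<\delta_0<1<2\Theta_0$, the next theorem also holds with
$\delta_0$ in place of $\delta_*$.

\begin{thm}\label{thm:mono}
At every $B>0$ the function $\lambda$ has a right derivative $\lambda_+'(B)$
and a left derivative $\lambda_-'(B)$, and $\lambda_+'(B)\le\lambda_-'(B)$.
Furthermore,
\[
\liminf_{B\to\infty}\lambda_+'(B)\ge\Theta_0-\tfrac12\delta_*>0,\qquad
\limsup_{B\to\infty}\lambda_-'(B)\le\Theta_0+\tfrac12\delta_*.
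\]
Hence $\lambda$ is strictly increasing on a half-line $(B_0,\infty)$.
\end{thm}

\subsection{Motivation}
\subsubsection{Strong diamagnetism}
Monotonicity of the ground state energy for large fields is known as strong
diamagnetism. Fournais and Helffer proved it for smooth planar
domains~\cite{FH06,FH07}. For the disc, L\'ena and Sundqvist~\cite{LS} have
recently obtained monotonicity for all $B>0$, by means of Kummer functions.

In three dimensions, Helffer and Morame~\cite{HM} found the terms of order $B$
and $B^{2/3}$ for a large class of domains. The second term is the minimum of
a function on the curves where the field is tangent to the boundary. When this
function is not identically equal to its minimum on any of the curves, strong
diamagnetism was proved in~\cite{FH09}. Under generic assumptions, H\'erau and
Raymond~\cite{HR} gave a four-term expansion. For the ball the function is
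constant along the equator, and neither of the last two results applies. The
only earlier proof of Theorem~\ref{thm:main} that we know of is the one
in~\cite{FP}.

\subsubsection{Superconductivity}
For large Ginzburg--Landau parameter $\kappa$, the ball is superconducting in
an applied field $\kappa H$ precisely when $\lambda(\kappa H)<\kappa^2$,
see~\cite{FH09,FHbook}. As observed in~\cite{FP}, Theorem~\ref{thm:mono} then
shows that there is a single third critical field, and
Theorem~\ref{thm:main} gives its asymptotics.

\subsection{Organization of the paper}
A trial state always shows that \emph{some} eigenvalue is close to its
energy. The difficulty is to show that it is the lowest one. In~\cite{FP} this
is done with the decay estimates of~\cite{HM}, further Agmon estimates for an
effective operator, a lower bound on the second eigenvalue in each relevant
sector, three trial states, and separate arguments for five ranges of the
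angular momentum.

We use instead the identity
\begin{equation}\label{eq:idea}
\bigl(\lambda(B)-\Lambda\bigr)\langle\Psi,\widetilde\Psi\rangle
=\bigl\langle\Psi,(\Ham(B)-\Lambda)\widetilde\Psi\bigr\rangle,
\end{equation}
where $\Psi$ is a ground state and $\widetilde\Psi$ a trial state of energy
$\Lambda$. Up to a common phase factor, $\Psi$ and the leading term of
$\widetilde\Psi$ are non-negative. Their overlap is therefore bounded from
below as soon as a fixed fraction of $\Psi$ lies in the region where the trial
state lives. To see that it does, energy estimates with an error
$\bigo(B^{2/3})$ are enough.

In Section~\ref{sec:lower} we obtain such an estimate by cutting the ball into
horizontal discs. In Section~\ref{sec:loc} we deduce the localization of the
ground state and of its angular momentum. The trial states are built in
Section~\ref{sec:trial}, with the rescaled angular momentum as a smooth
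parameter. Theorems~\ref{thm:main} and~\ref{thm:mono} are proved in
Sections~\ref{sec:proof} and~\ref{sec:mono}. Apart from textbook material, the
only results we quote are Lemmas~\ref{lem:dG} and~\ref{lem:Mg} on two ordinary
differential operators.

Several ingredients are borrowed. The scales and the two model operators come
from~\cite{HM,FP}. The final minimization over an integer is as in~\cite{FP}
and, for the disc, \cite{BPT,FH06}. The trial states are formal series of
Born--Oppenheimer type, see~\cite{FP,Ray}. The use of positivity to exclude
orthogonality is the classical Perron--Frobenius
argument~\cite[Section~XIII.12]{RS}. Lemma~\ref{lem:m} is a variant of the
usual commutator bound for magnetic Laplacians~\cite[Chapter~1]{FHbook}, and
Section~\ref{sec:mono} follows the method of Fournais and
Helffer~\cite{FH06,FHbook}, as does~\cite{FP}.

\subsection{Coordinates and quadratic forms}\label{sec:coord}
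Let $(s,\vartheta,z)$ be cylindrical coordinates, with $z=x_3$, and let
$r=|x|$. If $m\in\Z$ and $\psi$ is independent of $\vartheta$, then the energy
of $e^{-im\vartheta}\psi$ equals
\[
\int_\Omega|\nabla\psi|^2+W^2|\psi|^2\ed x,\qquad W=\frac{Bs}2-\frac ms.
\]
Since $\Ham(B)$ commutes with rotations about the axis, it has a normalized
ground state of this form. It is smooth up to the boundary, so it vanishes on
the axis if $m\neq0$. The Lipschitz function $e^{-im\vartheta}|\psi|$ has no
larger energy, and is thus a ground state too. For each $B$ we may therefore
fix a ground state
\begin{equation}\label{eq:gs}
\Psi=e^{-im\vartheta}\psi(s,z),\qquad\psi\ge0,\qquad\|\psi\|=1.
\end{equation}
Here $\psi$ is smooth on the closed half-disc $\{s\ge0,\ s^2+z^2\le1\}$, and
$m\psi(0,z)=0$.

Throughout, we put
\begin{equation}\label{eq:scales}
\eps=B^{-1/6},\qquad r=1-\eps^3\tau,\qquad\frac zr=\eps^2\rho,\qquad
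m=\frac B2+\xi_0B^{1/2}+\alpha_mB^{1/3}.
\end{equation}
The numbers $\alpha_m$, $m\in\Z$, form an arithmetic progression with step
$\eps^2$. We have $\ed x=\eps^5r^2\ed\tau\ed\rho\ed\vartheta$. To a function
$g(\tau,\rho)$ we associate the function $Ug=(2\pi\eps^5)^{-1/2}g$ on $\Omega$,
so that
\[
\|Ug\|^2=\int_0^{\eps^{-3}}\int_{-\eps^{-2}}^{\eps^{-2}}|g|^2r^2\ed\rho\ed\tau.
\]
The letters $c$ and $C$ denote positive constants, independent of $B$ and $m$,
which may change from line to line. We always take $B$ sufficiently large.

\section{A lower bound on horizontal discs}\label{sec:lower}

In this section and the next, $m$ and $\psi$ are those of~\eqref{eq:gs}, and we
assume that
\begin{equation}\label{eq:hyp}
\lambda(B)\le\Theta_0B+\omega B^{2/3}
\end{equation}
for some fixed $\omega>0$, on which the constants may depend. This will be
verified in Section~\ref{sec:proof}. Since $\Theta_0<1$, it gives
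$\|\nabla\psi\|^2+\|W\psi\|^2\le B$. With
\[
p=\frac mB-\frac{s^2}2
\]
we have $sW=-Bp$, and consequently
\begin{equation}\label{eq:p}
\|p\psi\|\le\eps^3.
\end{equation}

\begin{lemma}\label{lem:m}
It holds that $\frac12(1-\Theta_0)\le 2m/B\le1+2\eps^3$.
\end{lemma}

\begin{proof}
The upper bound follows from~\eqref{eq:p}, since $p\ge m/B-1/2$.

For the lower bound, consider the vector field $Z=(1-s^2,-sz)$ on the half-disc
in the $(s,z)$-plane. It is tangent to the circular arc, and $|Z|^2\le1-s^2\le1$.
From $sW=Bs^2/2-m$ we get
\[
\partial_s(sWZ_1)+\partial_z(sWZ_2)=s\bigl(B(1-s^2)-3sW\bigr)=s(B-2m-5sW).
\]
The field $sW\psi^2Z$ has no flux through the arc, and none through the axis
because $m\psi(0,z)=0$. Integrating by parts, with $\ed x=2\pi s\ed s\ed z$, we
find
\[
\lambda(B)\ge-2\int_\Omega W\psi\,Z\cdot\nabla\psi\ed x
=\int_\Omega(B-2m-5sW)\psi^2\ed x\ge B-2m-5\sqrt B.
\]
Now use~\eqref{eq:hyp}.
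\end{proof}

We can thus define $\sigma=\sqrt{2m/B}\in[c,2]$, the radius of the cylinder on
which $W$ vanishes. Let $\Omega_z$ be the disc $\{x_1^2+x_2^2<1-z^2\}$, and set
\[
n(z)=\int_{\Omega_z}\psi(\cdot,z)^2\ed x_1\ed x_2,\qquad
b=1-\sigma^2+2\sigma\xi_0\eps^3.
\]
Note that $n$ is a probability density on $(-1,1)$.

\begin{prop}\label{prop:slices}
We have
\begin{equation}\label{eq:slices}
\|\partial_z\psi\|\le C\eps^{-2}\quad\text{and}\quad
\int_{-1}^1\min\bigl\{\eps^6,(z^2-b)^2\bigr\}\,n(z)\ed z\le C\eps^8.
\end{equation}
\end{prop}

\begin{proof}
Fix $z$ and use $p=(\sigma^2-s^2)/2$ as the radial variable in $\Omega_z$. It
runs from $p_z=(\sigma^2-1+z^2)/2$ at the boundary to $\sigma^2/2$ at the
centre. The squared norm and the horizontal energy of a radial function $f$ on
$\Omega_z$ are
\[
\|f\|_z^2=2\pi\int_{p_z}^{\sigma^2/2}f^2\ed p,\qquad
q_z[f]=2\pi\int_{p_z}^{\sigma^2/2}s^2(\partial_pf)^2+\frac{B^2p^2}{s^2}f^2\ed p.
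\]
Take smooth functions of $p$ with $\chi_1^2+\chi_2^2=1$ and
$|\chi_j'|\le C\eps^{-2}$, such that $\chi_1=1$ for $|p|\le\eps^2$ and
$\chi_1=0$ for $|p|\ge2\eps^2$. As $\eps^{-4}=B\eps^2$, the IMS formula gives
\[
q_z[\psi]\ge q_z[\chi_1\psi]+q_z[\chi_2\psi]-CB\eps^2n(z).
\]
On the support of $\chi_2$ the potential is at least $B^2\eps^4\ge B$. On the
support of $\chi_1$ we have $s^2/\sigma^2=1+\bigo(\eps^2)$, because
$\sigma\ge c$. Also, $\chi_1\psi$ vanishes near $p=\sigma^2/2$ and can be
extended by zero. Replacing $s$ by $\sigma$ and substituting $p=\sigma\eps^3t$
turns $q_z$ into $B$ times the form of $-\partial_t^2+t^2$ on
$(\xi(z),\infty)$, where
\[
\xi(z)=\frac{p_z}{\sigma\eps^3}=\xi_0+\frac{z^2-b}{2\sigma\eps^3}.
\]
Therefore $q_z[\chi_1\psi]\ge(1-C\eps^2)B\mu(\xi(z))\|\chi_1\psi\|_z^2$, with
$\mu$ the de~Gennes eigenvalue. Altogether, using~\eqref{eq:mu},
\begin{align*}
q_z[\psi]&\ge B\bigl(\min\{1,\mu(\xi(z))\}-C\eps^2\bigr)n(z)\\
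&\ge B\bigl(\Theta_0-C\eps^2+c\min\{1,\eps^{-6}(z^2-b)^2\}\bigr)n(z).
\end{align*}
Insert this in $\lambda(B)=\|\partial_z\psi\|^2+\int_{-1}^1q_z[\psi]\ed z$ and
compare with~\eqref{eq:hyp}.
\end{proof}

\section{Localization of the ground state}\label{sec:loc}

\begin{prop}\label{prop:loc}
Assume~\eqref{eq:hyp}, and write $\psi=Ug$. There are positive constants $D$,
$K$ and $c$ such that, with $Q=(0,K)\times(-K,K)$,
\[
|\alpha_m|\le D\quad\text{and}\quad\int_Qg\ed\tau\ed\rho\ge c.
\]
\end{prop}

\begin{proof}
\emph{Step 1: a bound on $n$.} If $0\le z'\le z<1$, then
$\Omega_z\subset\Omega_{z'}$. Integrating $\partial_z(\psi^2)$ over the cylinder
$\Omega_z\times(z',z)$ gives $n(z)\le n(z')+2\|\partial_z\psi\|$. We average
over $z'\in(0,z)$ and argue in the same way for negative $z$.
By~\eqref{eq:slices},
\begin{equation}\label{eq:n}
n(z)\le|z|^{-1}+2\|\partial_z\psi\|\le C\eps^{-2}\quad\text{for }|z|\ge\eps^2.
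\end{equation}

\emph{Step 2: the angular momentum.} By~\eqref{eq:slices} we can fix $k\ge1$ so
large that the set $G=\{z\in(-1,1)\mid|z^2-b|\le k\eps^4\}$ satisfies
$\int_Gn\ed z\ge3/4$. In particular $G$ is not empty, so $b\ge-k\eps^4$. If
$b\ge2k\eps^4$, then $|z|\ge\eps^2$ on $G$, and $G$ has measure at most
$4k\eps^4b^{-1/2}$. In that case~\eqref{eq:n} gives $3/4\le C\eps^2b^{-1/2}$.
Hence in all cases
\[
|b|\le C\eps^4,\qquad G\subset\{|z|\le C\eps^2\}.
\]
The definition of $b$ now shows that $\sigma=1+\bigo(\eps^3)$. Since
$\sigma^2-1=2\eps^3(\xi_0+\eps\alpha_m)$, it follows that
$b=-2\eps^4\alpha_m+\bigo(\eps^6)$. Thus $\alpha_m$ is bounded.

\emph{Step 3: the box $Q$.} We have $0\le1-r\le1-s^2=1-\sigma^2+2p$, so
$\|(1-r)\psi\|\le C\eps^3$ by~\eqref{eq:p}. By Chebyshev's inequality, at least
three quarters of the mass of $\psi^2$ lies where $\tau\le C$. By Step~2 the
same is true of the region $|z|\le C\eps^2$. Where both conditions hold,
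$\rho$ is bounded. So $\|g\|_{L^2(Q)}^2\ge1/2$ for a suitable $K$.

On $Q$ we have $r\ge1/2$, and the chain rule gives
\[
|\partial_\tau\psi|\le\eps^3|\nabla\psi|,\qquad
|\partial_\rho\psi|\le\eps^2|\partial_z\psi|+C\eps^4|\partial_s\psi|.
\]
Since $\|\nabla\psi\|\le\eps^{-3}$ and $\|\partial_z\psi\|\le C\eps^{-2}$, the
function $g$ is bounded in $W^{1,2}(Q)$, and therefore in $L^4(Q)$. As $g\ge0$,
H\"older's inequality
$\|g\|_{L^2(Q)}^3\le\|g\|_{L^1(Q)}\|g\|_{L^4(Q)}^2$ completes the proof.
\end{proof}

\section{A family of trial states}\label{sec:trial}

\subsection{Statement}
Let $u$ be the de~Gennes ground state at $\xi_0$. Let $\nu(\alpha)$ and
$\varphi_\alpha$ be the lowest eigenvalue and the ground state of
\[
\M_\alpha=-\partial_\rho^2+\delta_0w^2,\qquad w=\alpha+\rho^2/2.
\]
Both $u$ and $\varphi_\alpha$ are positive and normalized, see
Appendix~\ref{sec:models}. In this section $m$ is an arbitrary integer.

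\begin{prop}\label{prop:trial}
There are smooth functions $E_3,\dots,E_6\colon\R\to\R$ with the following
property. Put
\[
F(\eps,\alpha)=\nu(\alpha)+\sum_{j=3}^6\eps^{j-2}E_j(\alpha),\qquad
\Lambda_m=\Theta_0B+B^{2/3}F(\eps,\alpha_m).
\]
Given $D>0$, there exist $C$ and $B_0$ such that, whenever $B>B_0$ and
$|\alpha_m|\le D$, the domain of $\Ham(B)$ contains a function
$e^{-im\vartheta}\Phi_m$, with $\Phi_m$ real and independent of $\vartheta$,
satisfying
\begin{equation}\label{eq:trial}
\bigl\|(\Ham(B)-\Lambda_m)e^{-im\vartheta}\Phi_m\bigr\|\le C\eps,\qquad
\bigl\|\Phi_m-U(u\varphi_{\alpha_m})\bigr\|\le C\eps.
\end{equation}
\end{prop}

\subsection{Proof}
\subsubsection{Expansion of the operator}
In the coordinates~\eqref{eq:scales}, and with $\alpha=\alpha_m$, the operator
$B^{-1}(-\Delta+W^2)$ acts on functions independent of $\vartheta$ as
\[
L=-\partial_\tau^2+\frac{2\eps^3}r\partial_\tau
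-\frac{\eps^2}{r^2}\partial_\rho(1-\eps^4\rho^2)\partial_\rho
+\frac{\bigl(\tau+\xi_0+\eps\alpha+\frac12\eps r^2\rho^2
-\frac12\eps^3\tau^2\bigr)^2}{r^2(1-\eps^4\rho^2)},
\]
where $r=1-\eps^3\tau$. We now let $\alpha$ be a free real parameter and expand
in $\eps$. This gives a formal series $\sum_j\eps^jL_j$ of differential
operators whose coefficients are polynomials in $(\tau,\rho,\alpha)$. We only
need to know that
\[
L_0=-\partial_\tau^2+(\tau+\xi_0)^2,\qquad L_1=2w(\tau+\xi_0),\qquad
L_2=-\partial_\rho^2+w^2.
\]

\subsubsection{The recursion}
Let $\Sch$ be the space of smooth real functions of
$(\tau,\rho,\alpha)\in[0,\infty)\times\R\times\R$ which, with all their
derivatives, decay faster than any power of $\tau+|\rho|$, locally uniformly in
$\alpha$. Let $\Sch_1$ be the corresponding space of functions of
$(\rho,\alpha)$. In this step we calculate with formal series in $\eps$ with
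coefficients in $\Sch$, and $\bigo(\eps^j)$ stands for a series divisible by
$\eps^j$.

Put $Ph=\int_0^\infty hu\ed\tau$, and let $R$ and $R_\alpha$ be the reduced
resolvents of $L_0$ at $\Theta_0$ and of $\M_\alpha$ at $\nu(\alpha)$. Thus
\[
(L_0-\Theta_0)Rh=h-uPh,\qquad
(\M_\alpha-\nu)R_\alpha a=a-\langle a,\varphi_\alpha\rangle\varphi_\alpha.
\]
By Lemma~\ref{lem:schwartz}, all the functions formed below belong to $\Sch$ or
$\Sch_1$. Let $v=-2R\bigl((\tau+\xi_0)u\bigr)$. For $a\in\Sch_1$ define
\[
Ta=ua+\eps vwa-\eps^2Rh_a,\qquad h_a=L_1(vwa)+(L_2-\nu)(ua).
\]
According to~\eqref{eq:pert}, we have $(L_0-\Theta_0)(vwa)=-L_1(ua)$ and
$Ph_a=(\M_\alpha-\nu)a$. Hence
\begin{equation}\label{eq:T}
(L-\Theta_0-\eps^2\nu)Ta=\eps^2u(\M_\alpha-\nu)a+\bigo(\eps^3).
\end{equation}

We claim that for each $j\ge3$ there are polynomials in $\eps$,
\[
f=u\varphi_\alpha+\bigo(\eps),\qquad
E=\Theta_0+\eps^2\nu(\alpha)+\sum_{3\le i<j}\eps^iE_i(\alpha),
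\]
such that $\partial_\tau f=0$ at $\tau=0$ and $(L-E)f=\bigo(\eps^j)$. For $j=3$
take $f=T\varphi_\alpha$. Suppose next that
$(L-E)f=\eps^jh+\bigo(\eps^{j+1})$ with $h\in\Sch$. Set
\[
E_j=\langle Ph,\varphi_\alpha\rangle,\qquad a=-R_\alpha Ph,
\]
and replace $f$ by $f+\eps^{j-2}Ta-\eps^jRh$ and $E$ by $E+\eps^jE_j$. The
function $E_j$ is smooth. The leading term of $f$ is unchanged, and so is the
Neumann condition, which is satisfied by $u$ and on the range of $R$.
By~\eqref{eq:T}, no term of order less than $j$ appears in $(L-E)f$, and the
coefficient of $\eps^j$ becomes
\[
h+u(\M_\alpha-\nu)a-(h-uPh)-E_ju\varphi_\alpha=0.
\]
This proves the claim. We keep the pair $(f,E)$ obtained for $j=7$, so that
$BE=\Lambda_m$ when $\alpha=\alpha_m$.

\subsubsection{End of the proof}
Choose a real $\chi\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and
let
\[
\Phi_m=U\bigl(\chi(\eps^3\tau)\chi(\eps^2\rho)f(\tau,\rho,\alpha_m)\bigr).
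\]
This function is smooth, vanishes near the axis and satisfies the Neumann
condition, so $e^{-im\vartheta}\Phi_m$ is in the domain of $\Ham(B)$. On the
support of the cut-off, $r$ and $1-\eps^4\rho^2$ are at least $1/2$, and they
remain so if $\eps$ is decreased. By Taylor's formula, the coefficients of
$L-\sum_{j\le6}\eps^jL_j$ are bounded there by $C\eps^7(1+\tau+|\rho|)^C$ for
$|\alpha|\le D$. The cut-off differs from $1$ only where
$\tau+|\rho|\ge c\eps^{-2}$. The rapid decay of the coefficients of $f$
therefore gives both estimates in~\eqref{eq:trial}, since $B\eps^7=\eps$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Identification of the lowest eigenvalue}
By~\eqref{eq:trial} we have $\|\Phi_m\|=1+\bigo(\eps)$, so the spectral theorem
yields, for any fixed $D$,
\begin{equation}\label{eq:upper}
\lambda(B)\le\Lambda_m+C\eps\quad\text{whenever }|\alpha_m|\le D.
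\end{equation}
Choosing $m$ with $|\alpha_m|\le1$ proves~\eqref{eq:hyp}. Let now $D$, $Q$ be as
in Proposition~\ref{prop:loc}. We increase $D$, if necessary, so that the
minimum point $\alpha_*$ of $\nu$ lies in $(-D,D)$.

Let $m$ be the angular momentum of the ground state~\eqref{eq:gs}. Then
$|\alpha_m|\le D$, so $\Phi_m$ is defined. The function $u\varphi_\alpha$ is
positive, and has a positive lower bound for $(\tau,\rho)\in\overline Q$ and
$|\alpha|\le D$. Since $\psi=Ug\ge0$,
\[
\langle\psi,\Phi_m\rangle
\ge\int_Qg\,u\varphi_{\alpha_m}r^2\ed\tau\ed\rho-C\eps\ge c.
\]
The identity~\eqref{eq:idea}, with $\widetilde\Psi=e^{-im\vartheta}\Phi_m$ and
$\Lambda=\Lambda_m$, gives $|\lambda(B)-\Lambda_m|\le C\eps$ for this $m$.
Together with~\eqref{eq:upper}, this shows that
\begin{equation}\label{eq:min}
\lambda(B)=\Theta_0B+\eps^{-4}\min_{m\,:\,|\alpha_m|\le D}F(\eps,\alpha_m)
+\bigo(\eps).
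\end{equation}

\subsection{Minimization over the angular momentum}
The function $F$ is smooth on $\R^2$, and $F(0,\cdot)=\nu$ has a unique minimum
at $\alpha_*$, with $\nu''(\alpha_*)=2\delta_*>0$. The implicit function theorem
provides a smooth function $\alpha(\eps)$ near $\eps=0$ with
$\alpha(0)=\alpha_*$ and $\partial_\alpha F(\eps,\alpha(\eps))=0$. We put
$\lambda_0=\Theta_0$, $\lambda_1=0$, $\hz_0=\xi_0$, and define the other
constants by the Taylor expansions
\begin{align*}
\alpha(\eps)&=\hz_1+\hz_2\eps+\hz_3\eps^2+\bigo(\eps^3),\\
F(\eps,\alpha(\eps))&=\lambda_2+\lambda_3\eps+\lambda_4\eps^2+\lambda_5\eps^3
+\mathcal{C}\eps^4+\bigo(\eps^5).
\end{align*}
For small $\eps$, the function $F(\eps,\cdot)$ is strictly convex on a fixed
interval around $\alpha_*$ and exceeds $\nu(\alpha_*)+c$ on the rest of
$[-D,D]$. The minimum in~\eqref{eq:min} is therefore attained at one of the two
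points $\alpha_m$ adjacent to $\alpha(\eps)$. At these points
$|\alpha_m-\alpha(\eps)|\le\eps^2$, and so
\[
\eps^{-4}F(\eps,\alpha_m)=\eps^{-4}F(\eps,\alpha(\eps))
+\delta_*\Bigl(\frac{\alpha_m-\alpha(\eps)}{\eps^2}\Bigr)^2+\bigo(\eps).
\]
Finally, by~\eqref{eq:scales}, we have uniformly in $m\in\Z$
\[
\frac{\alpha_m-\alpha(\eps)}{\eps^2}
=m-\frac B2-\hz_0B^{1/2}-\hz_1B^{1/3}-\hz_2B^{1/6}-\hz_3+\bigo(\eps).
\]
The least modulus of the left-hand side is thus $\Delta_B+\bigo(\eps)$,
and~\eqref{eq:min} becomes~\eqref{eq:main}. The values in
Remark~\ref{rem:constants} follow from $\hz_1=\alpha_*$,
$\lambda_2=\nu(\alpha_*)$ and~\eqref{eq:scaling}.\qed

\begin{remark}\label{rem:coefficient}
The coefficient of $\Delta_B^2$ cannot be replaced by $\delta_0$. Indeed, an
expansion of the form~\eqref{eq:main} determines the $\lambda_j$, and once
these terms are subtracted the upper and lower limits of what remains differ
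by $|\delta_*|/4$. In Section~5 of the arXiv version of~\cite{FP}, the integral
$M^1_{0,1}$ is treated as independent of the parameter $\zeta_2$, although it
contains the corrector $\varphi_1$, which depends on $\zeta_2$. The same occurs
with $\varphi_2$ and $\zeta_3$. This omits the negative term
in~\eqref{eq:deltastar}.
\end{remark}

\section{Monotonicity, proof of Theorem~\ref{thm:mono}}\label{sec:mono}

For a fixed normalized $\Psi\in W^{1,2}(\Omega)$, the energy is a quadratic
polynomial in $B$ with leading coefficient $\|s\Psi\|^2/4\le1/4$. Hence
$\lambda(B)-B^2/4$ is an infimum of concave functions, and is concave. This
gives the existence of $\lambda_\pm'$ and, for $0<t<B$, the inequalities
\begin{equation}\label{eq:concave}
\frac{\lambda(B+t)-\lambda(B)}t-\frac t4\le\lambda_+'(B)\le\lambda_-'(B)
\le\frac{\lambda(B)-\lambda(B-t)}t+\frac t4.
\end{equation}
Now $\Delta_B=\dist(\beta(B),\Z)$ for a function $\beta$ with
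$\beta'(B)\to1/2$ as $B\to\infty$, and $\dist(\cdot,\Z)^2$ has Lipschitz
constant $1$. For fixed $t$, Theorem~\ref{thm:main} therefore implies
\[
\limsup_{B\to\infty}\Bigl|\frac{\lambda(B+t)-\lambda(B)}t-\Theta_0\Bigr|
\le\frac{\delta_*}2.
\]
Letting $B\to\infty$ and then $t\to0$ in~\eqref{eq:concave} gives the two
bounds of the theorem. Since $\lambda$ is locally Lipschitz and
$\Theta_0-\delta_*/2>0$, it is strictly increasing for large $B$.\qed

\appendix
\section{Model operators}\label{sec:models}

The two families below have compact resolvent and depend analytically on their
parameter. The lowest eigenvalue is simple, with a strictly positive
eigenfunction. By analytic perturbation theory~\cite[Chapter~VII]{Kato}, this
eigenvalue, the normalized eigenfunction and the reduced resolvent are smooth
in the parameter, the last two in $L^2$ and in operator norm. The reduced
resolvent is taken to be zero on the ground state.

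\subsection{The de Gennes operator}
Let $\mu(\xi)$ be the lowest eigenvalue of
$\dG(\xi)=-\partial_\tau^2+(\tau+\xi)^2$ in $L^2(\R_+)$, with Neumann condition
at $\tau=0$.

\begin{lemma}[\cite{DH}, {\cite[Section~3.2]{FHbook}}]\label{lem:dG}
There is a point $\xi_0<0$ such that $\mu$ is strictly decreasing on
$(-\infty,\xi_0]$ and strictly increasing on $[\xi_0,\infty)$. The constants
$\Theta_0=\mu(\xi_0)$ and $\delta_0=\frac12\mu''(\xi_0)$ satisfy
$\frac12<\Theta_0<1$ and $0<\delta_0<1$.
\end{lemma}

It follows that
\begin{equation}\label{eq:mu}
\min\{1,\mu(\xi)\}\ge\Theta_0+c\min\{1,(\xi-\xi_0)^2\},\qquad\xi\in\R.
\end{equation}
Let $u$ and $R$ be the ground state and the reduced resolvent of $\dG(\xi_0)$,
and let $v=-2R\bigl((\tau+\xi_0)u\bigr)$. The perturbation formulas for
$\mu'(\xi_0)=0$ and $\mu''(\xi_0)=2\delta_0$ read
\begin{equation}\label{eq:pert}
\int_0^\infty(\tau+\xi_0)u^2\ed\tau=0,\qquad
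1+2\int_0^\infty(\tau+\xi_0)uv\ed\tau=\delta_0.
\end{equation}

\subsection{The Montgomery operator}
Let $\lambda_{\M}(\zeta)$ be the lowest eigenvalue of
$-\partial_t^2+(\zeta+t^2)^2$ in $L^2(\R)$.

\begin{lemma}[\cite{PK,He}]\label{lem:Mg}
The function $\lambda_{\M}$ attains its infimum $\hat\nu_0$ at exactly one
point $\hz$, and $\lambda_{\M}''(\hz)>0$.
\end{lemma}

The dilation $\rho=(4/\delta_0)^{1/6}t$ shows that the lowest eigenvalue of
$\M_\alpha$ is
\begin{equation}\label{eq:scaling}
\nu(\alpha)=2^{-2/3}\delta_0^{1/3}\lambda_{\M}\bigl((2\delta_0)^{1/3}\alpha\bigr).
\end{equation}
So $\nu$ has a unique minimum, at $\alpha_*=(2\delta_0)^{-1/3}\hz$, and
$\delta_*:=\frac12\nu''(\alpha_*)=\frac12\delta_0\lambda_{\M}''(\hz)>0$. At
$\alpha=\alpha_*$ the non-zero function $w\varphi_\alpha$ is orthogonal to
$\varphi_\alpha$, because $\nu'(\alpha_*)=0$. Second order perturbation theory
then gives
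\begin{equation}\label{eq:deltastar}
\delta_*=\delta_0-4\delta_0^2
\langle w\varphi_\alpha,R_\alpha(w\varphi_\alpha)\rangle\big|_{\alpha=\alpha_*}
<\delta_0.
\end{equation}

\subsection{Rapid decay}
The following fact is standard, and we include the proof for completeness.

\begin{lemma}\label{lem:schwartz}
The functions $u$ and $v$ are Schwartz functions on $[0,\infty)$, and
$(\rho,\alpha)\mapsto\varphi_\alpha(\rho)$ belongs to $\Sch_1$. Moreover, $R$
maps $\Sch$ into itself and $R_\alpha$ maps $\Sch_1$ into itself.
\end{lemma}

\begin{proof}
Write either of $\dG(\xi_0)-\Theta_0$ and $\M_\alpha-\nu(\alpha)$ as
$-\partial_t^2+V$, where $V$ is a polynomial tending to $+\infty$. Suppose that
$f$ is a real function in its domain and that $h=-f''+Vf$ is a Schwartz
function. Let $\langle t\rangle=(1+t^2)^{1/2}$ and
$\gamma=\langle t\rangle^k/(1+\eta\langle t\rangle^k)$, with $\eta>0$. This
weight is bounded and $|\gamma'|\le k\gamma$. Testing the equation against
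$\gamma^2f$ gives
\[
\int|(\gamma f)'|^2+(V-k^2-1)\gamma^2f^2\ed t\le\|\gamma h\|^2.
\]
Since $V\ge k^2+2$ outside a bounded interval, letting $\eta\to0$ yields
\[
\|\langle t\rangle^kf\|_{W^{1,2}}\le C_k\bigl(\|f\|+\|\langle t\rangle^kh\|\bigr).
\]
Higher derivatives are estimated from $f''=Vf-h$. Thus each Schwartz seminorm
of $f$ is bounded in terms of $\|f\|$ and finitely many seminorms of $h$,
locally uniformly in $\alpha$. This proves the statements about $u$, $v$ and
$R$, since $R$ acts in $\tau$ only.

If $f=\varphi_\alpha$, or $f=R_\alpha a$ with $a\in\Sch_1$, then $f$ is smooth
in $\alpha$ with values in $L^2(\R)$. Differentiating its equation in $\alpha$,
we see by induction on $l$ that $\partial_\alpha^lf$ solves an equation of the
same form, with a right-hand side that is locally bounded in the Schwartz
space. It lies in the domain, because $\M_\alpha$ is essentially self-adjoint
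on $C_0^\infty(\R)$. The estimate above applies, and we conclude that
$f\in\Sch_1$.
\end{proof}

\end{document}
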